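\documentclass[twocolumn,aps,prb,10pt]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\bf \Large Frozen-in stress without a Curie point: rigidity and
  degeneracy of an aperiodic solid at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bevzenko and Lubchenko described a supercooled melt as an elastic
  solid with frozen-in stress of fixed magnitude $g$, and mapped it
  onto a magnet with six-component spins. In the mean-field
  approximation this magnet orders at $\theta\equiv g^2a^3/k_BT=6$,
  where $a$ is the bead size, and the type of order changes at Poisson
  ratio $1/5$. We obtain rigorous results for the three-dimensional
  model at all temperatures and Poisson ratios. We use an ultraviolet
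  cut-off that keeps the long-wavelength elastic kernel and three
  acoustic modes per bead, and that represents the shortest waves by
  layer displacements within cells of two or four beads. We prove that
  the spins never develop uniform, modulated, or spin-glass order. For
  four-bead cells the spin correlation matrix is bounded independently
  of temperature, and the elastic moduli are at least $1/(1+76\theta)$
  of their bare values. We determine the free energy per bead to
  within $1.6\,k_BT$ and show that it is a non-convex function of
  $g$. For $\theta\ge6$, the configurational entropy per bead lies
  between $k_B\ln\theta$ and $k_B(\ln\theta+1.6)$. The aperiodic phase
  is thus rigid and extensively degenerate, but it is a spin liquid
  rather than a ferromagnet.
\end{abstract}
\maketitle

A liquid in the regime of activated transport is aperiodic, has
exponentially many structures at its disposal, and nevertheless
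resists shear between structural rearrangements. According to the
random first order transition theory, the relaxation barrier is set by
the number of these structures, expressed as a configurational entropy
per rigid molecular unit, or ``bead.''\cite{KTW,XW} A microscopic
model of the regime must therefore combine three properties: absence
of periodic order, extensive degeneracy, and rigidity.

Bevzenko and Lubchenko (BL) proposed a model of this kind.\cite{BL}
They start from a stable elastic solid and place on every bead, of
volume $a^3$, a built-in deformation of fixed energy density $g^2/2$.
Eliminating the acoustic modes leaves six-component spins with $1/r^3$
interactions. Temperature enters through the combination
\begin{equation}
  \theta = g^2a^3/k_BT .
\end{equation}
BL argued that the free energy $F_0(g)$ has an inflection point, so
that $g$ can serve as the order parameter of a metastable aperiodic
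phase. Their mean-field solution has a Curie point at $\theta=6$. The
ordered state is one of frozen-in shear if the Poisson ratio $\sigma$
is below $1/5$, and one of frozen-in compression or dilation if it is
above. A later cavity approximation\cite{BL2} gave a downward
renormalization of the elastic moduli, with a fixed point at
$\sigma=1/5$. In one of its versions, the solid loses mechanical
stability at a finite built-in stress. (See Ref.~\onlinecite{Lrev} for
a review.) To our knowledge, no controlled treatment of the
three-dimensional model at $\theta>6$ is available.

The difficulty is that for $\theta>6$ the effective potential for the
strain at a bead has a maximum at zero strain and a sphere of minima.
The classical convexity inequalities\cite{BrLieb} then fail. Convexity
can sometimes be restored by integrating out a part of the variables,
but this method was developed for high temperatures.\cite{CD} Results
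valid at all temperatures are known for scalar fields whose Boltzmann
weight can be decomposed into centered Gaussian or log-concave pieces.
This idea goes back to Biskup, Koteck\'y, and Spohn,\cite{BK,BS} and
has been much extended by Sellke\cite{Sellke} and by Buchholz, Cotar,
and Schweiger.\cite{BCS} It requires the potential to increase away
from the origin, which the BL potential does not.

Here we show that such a decomposition does exist one level up, for
the mean spin of {\em two} beads that can slide on their common face.
The decomposition is exact at every temperature. A virial inequality
for {\em four} beads then makes the resulting bounds independent of
temperature. We conclude that the spins do not order, whatever the
Poisson ratio, and that the elastic moduli are positive for every $g$.
We also obtain two-sided bounds on the free energy, which establish
its non-convexity and the extensive degeneracy of the aperiodic phase.
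The three properties listed above are thereby proved to coexist, while
the mean-field phase diagram disappears.

The BL ansatz is complete only after one specifies how the shortest
acoustic waves are treated. Our results hold for the prescription
given in Section~\ref{Ansatz}, and involve no further approximation.
We do not prove them for a sharp cut-off in Fourier space, which is
the form written down by BL.

\section{Microscopic ansatz and the shortest acoustic waves}
\label{Ansatz}

{\em Informal motivation.} A six-component spin has five degrees of
freedom. A pattern of built-in deformation costs no energy if it is
compatible, i.e., derivable from a displacement, and this imposes
three conditions per bead. Two degrees of freedom per bead should
therefore remain in the ground state. The same kind of counting led
Moessner and Chalker to identify the pyrochlore antiferromagnet as a
classical spin liquid.\cite{MC} Counting alone does not exclude order,
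because thermal fluctuations may favor particular ground states.

To see which states are favored here, consider two beads with a common
face. Their deformations may differ at no cost, provided they are
related as the two halves of a twin are.\cite{Khach} Such differences
form a three-dimensional space. Let $\vec p$ be the projection of the
mean spin of the pair on that space. Both spins have unit length, so
their difference is confined to a circle perpendicular to $\vec p$,
and the statistical weight of this circle turns out to be proportional
to $1/|\vec p\,|$. A single bead cannot have zero deformation, yet a
pair is {\em most} likely to have zero mean deformation. We will see
that this preference survives both thermal fluctuations and the
long-range interactions.

We now set up the model formally, in the rescaled Voigt basis of BL.
The acoustic strain at bead $b=1,\dots,N$ is a six-component vector
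$\vec\phi_b$. The built-in deformation is $g\vec s_b$, with $|\vec
s_b|=1$. The energy is
\begin{equation} \label{E}
  E=\frac{a^3}{2}\sum_b(\vec\phi_b+g\vec s_b)^2 .
\end{equation}
The field $\phi$ ranges over a linear space of compatible strains. Let
$\cP$ be the orthogonal projector on this space, and let $\cQ=1-\cP$.
The Gaussian integral over $\phi$ gives, up to a factor independent of
$g$,
\begin{equation} \label{H}
  e^{-\beta F_0}=Z=\overline{e^{-\beta H}}, \qquad
  \beta H=\frac{\theta}{2}\,\|\cQ s\|^2 .
\end{equation}
Here $\beta=1/k_BT$, the bar is an average over independent, uniformly
oriented spins, and $\|s\|^2=\sum_b|\vec s_b|^2$. Equation~(\ref{H})
is the BL spin Hamiltonian together with the self-energy of each bead,
which is a part of $F_0$.

For a wave traveling along $\hat{\bm k}$, the compatible strains are
the symmetrized products of $\hat{\bm k}$ with an arbitrary
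polarization vector. The projector on this three-dimensional space is
the BL kernel $\tilde J(\hat{\bm k})$. The Poisson ratio enters only
through the position of this space among the six dimensions.

To fix the cut-off, we group the beads into cells of $M=2$ or $M=4$.
The beads $i=1,\dots,M$ of cell $c$ are stacked along an axis $\bm
n_c$, which may vary arbitrarily from cell to cell. We allow two kinds
of acoustic modes.

The {\em long} waves are the uniform strains and the plane waves in
the Brillouin zone of the lattice of cells. They strain all beads of a
cell equally. Their projector $\cP_L$ has the Fourier image $\tilde
J(\hat{\bm k})$ at $\bm k\neq0$, and equals unity at $\bm k=0$.

The {\em short} waves are displacements of the $M-1$ inner faces of a
cell, of which we retain the gradient along $\bm n_c$. They produce
arbitrary bead strains in the range of $P_c\equiv\tilde J(\bm n_c)$,
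with zero sum over the cell. In other words, a wave that is shorter
than a cell is taken to travel along the axis of that cell.

As in the BL model, there are three acoustic modes per bead, the
interaction is a projector, and it decays as $1/r^3$. The rank of
$\cQ$ is $D=3N-3$. Uniform spin configurations are ground states. If
the axes are distributed isotropically, the short-wave kernel has the
same angular average as the one used in the BL mean-field theory.

Let $Q_c=1-P_c$, and let $\vec m_c$ be the mean spin of cell $c$. The
two kinds of modes are orthogonal, so that
\begin{equation} \label{Hcell}
  \beta H=\frac{\theta}{2}\sum_c\sum_{i=1}^M
  |Q_c(\vec s_{ci}-\vec m_c)|^2+U(\{\vec m_c\}),
\end{equation}
with $U=(M\theta/2)\|(1-\cP_L)m\|^2$. In Section~\ref{Order} we use
only two facts: each $P_c$ has rank three, and $U$ is convex and even
under the reversal of all $\vec m_c$. The conclusions of that Section
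thus apply equally to anisotropic media, to aperiodic arrangements of
cells, and to samples with clamped boundaries.

\section{Absence of Order in the Spin Model}
\label{Order}

We shall prove that, for every $N$, every $\theta>0$, and arbitrary
vectors $\vec f_b$, the thermal average with the Hamiltonian
(\ref{Hcell}) obeys
\begin{equation} \label{main}
  \ln\la e^{\sum_b\vec f_b\cdot\vec s_b}\ra\le\frac{\chi}{2}\,\|f\|^2,
\end{equation}
where
\begin{equation} \label{chi}
  \chi=\begin{cases}
    \max\{2,\,(e^\theta-1)/\theta\}, & M=2,\\
    76, & M=4 .
  \end{cases}
\end{equation}
We have not tried to optimize these constants.

A non-negative function is log-concave if its logarithm is concave,
the value $-\infty$ being allowed. Pr\'ekopa's theorem states that the
integral of a log-concave function over some of its arguments is
log-concave in the others.\cite{Prekopa} Following
Kanter,\cite{Kanter} we call a function {\em unimodal} if it is a sum
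or an integral, with positive weights, of even log-concave functions.
Products of unimodal functions are unimodal.

Suppose a variable $x$ has the weight $e^{-\kappa|Ax|^2/2}L(x)$, where
$A$ is a linear map and $L$ is unimodal. Then
\begin{equation} \label{basic}
  \la e^{f\cdot Ax}\ra\le e^{|f|^2/2\kappa}.
\end{equation}
This is a form of Anderson's inequality.\cite{Anderson} Indeed, upon
completing the square, the unnormalized average becomes
$e^{|f|^2/2\kappa}\int dx\,e^{-\kappa|Ax-f/\kappa|^2/2}L(x)$. For each
even log-concave component of $L$, the integral is even in $f$, and
log-concave in $f$ by Pr\'ekopa's theorem. It is therefore largest at
$f=0$.

Consider now a pair of beads with spins $\vec m\pm\vec d$, and drop
the cell index. The unit lengths of the two spins mean that $\vec
m\cdot\vec d=0$ and $m^2+d^2=1$. The first term in Eq.~(\ref{Hcell})
is $\theta|Q\vec d\,|^2$, and $U$ does not contain $\vec d$. We can
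therefore integrate $\vec d$ out, which gives $\vec m$ the weight
\begin{equation}
  \Phi(\vec m)\propto\int d^6d\;\delta(\vec m\cdot\vec d)\,
  \delta(1-m^2-d^2)\,e^{-\theta|Q\vec d|^2}.
\end{equation}
Write $\vec p=P\vec m$ and $\vec t=Q\vec m$, with lengths $p,t$ and
directions $\hat p,\hat t$. The first delta function contributes a
factor $1/m$ and restricts $\vec d$ to the form
\begin{equation} \label{ddecomp}
  \vec d=\vec v+\vec z+\zeta\,(t\hat p-p\hat t\,)/m .
\end{equation}
Here $\vec v$ lies in the two-dimensional part of the range of $P$
perpendicular to $\vec p$, and $\vec z$ lies in the two-dimensional
part of the range of $Q$ perpendicular to $\vec t$. In these variables
\begin{equation} \label{Qd}
  |Q\vec d\,|^2=z^2+\zeta^2p^2/m^2 .
\end{equation}
The vector $\vec v$ does not enter the energy. Integrating over it
turns the second delta function into $\pi$ times the indicator of the
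ball $z^2+\zeta^2<1-m^2$, as in Archimedes' theorem on the area of a
sphere. The integral over $\vec z$ then gives
$(\pi/\theta)h(1-m^2-\zeta^2)$, where
\begin{equation}
  h(R)=1-e^{-\theta R}\ \ (R>0),\qquad h(R)=0\ \ (R\le0).
\end{equation}
Finally, the substitution $\zeta=\xi m$ cancels the factor $1/m$.
Omitting a constant, we have
\begin{equation} \label{Phi}
  \Phi(\vec m)=\int_{-\infty}^{\infty}d\xi\;
  e^{-\theta\xi^2p^2}\,h\big(1-(1+\xi^2)m^2\big).
\end{equation}
At large $\theta$ this is proportional to $1/p$ inside the unit ball,
as anticipated.

The function $\ln h$ is concave and increasing. Hence the integrand in
Eq.~(\ref{Phi}) is even and log-concave in $\vec m$ for every $\xi$,
and $\Phi$ is unimodal {\em at every temperature}. More is true. The
function $-\ln h(1-u)$ is convex for $0\le u<1$, with slope at least
$\gamma=\theta/(e^\theta-1)$. It remains convex and increasing after
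$\gamma u$ is subtracted. Setting $u=(1+\xi^2)m^2$, we find that
\begin{equation} \label{uni1}
  \Phi(\vec m)\,e^{\gamma m^2}\quad\mbox{is unimodal.}
\end{equation}

The constant $\gamma$ vanishes as $T\to0$. In Appendix~\ref{Weights}
we derive two statements that do not have this defect. First, for all
$\theta$,
\begin{equation} \label{uni2}
  \Phi(\vec m)\,e^{p^2/12}\quad\mbox{is unimodal.}
\end{equation}
Second, let $G(\vec m)$ be the weight of the mean spin of a four-bead
cell, obtained by integrating out all of its other variables. For
$\theta\ge3/28$,
\begin{equation} \label{uni3}
  G(\vec m)\,e^{t^2/32}\quad\mbox{is unimodal.}
\end{equation}

We can now assemble Eq.~(\ref{main}). Split the field as
$f=f^\parallel+f^\perp$, where $f^\parallel$ is constant within each
cell and $f^\perp$ sums to zero over each cell. At fixed $\{\vec
m_c\}$ the cells are independent, and the weight of each is symmetric
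under permutations of its beads. The quantity $Y_c=\sum_i\vec
f^{\,\perp}_{ci}\cdot\vec s_{ci}$ thus has zero conditional mean, and
$Y_c^2\le M\sum_i|\vec f^{\,\perp}_{ci}|^2$. By Hoeffding's
lemma,\cite{Hoeffding} a variable with zero mean and $|Y|\le B$ has
$\la e^Y\ra\le e^{B^2/2}$. Consequently,
\begin{equation} \label{split}
  \ln\la e^{f\cdot s}\ra\le\frac{M}{2}\|f^\perp\|^2
  +\ln\la e^{f^\parallel\cdot s}\ra .
\end{equation}

For $M=2$, the cell means have the weight $e^{-U}\prod_c\Phi(\vec
m_c)$, in which $e^{-U}$ is even and log-concave. By Eq.~(\ref{uni1}),
we may use Eq.~(\ref{basic}) with $\kappa=2\gamma$. The field acting
on $\vec m_c$ is $2\vec f^{\,\parallel}_c$, and
$\|f^\parallel\|^2=2\sum_c|\vec f^{\,\parallel}_c|^2$. The last term
in Eq.~(\ref{split}) is therefore at most
$\|f^\parallel\|^2/2\gamma$. This proves the first line of
Eq.~(\ref{chi}).

A four-bead cell consists of two pairs. The energy that couples the
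two pair means is even and convex, and can be absorbed in $U$. Every
result for $M=2$ therefore holds for $M=4$ as well, which disposes of
the range $\theta<3/28$. For larger $\theta$, write
$f^\parallel=f^P+f^Q$, with the two parts lying in the ranges of $P_c$
and $Q_c$. We apply Eq.~(\ref{basic}) to the pair means with
$\kappa=1/6$, using Eq.~(\ref{uni2}), and to the cell means with
$\kappa=1/16$, using Eq.~(\ref{uni3}). This gives
\begin{equation}
  \ln\la e^{f^P\cdot s}\ra\le\frac{12}{2}\|f^P\|^2,\quad
  \ln\la e^{f^Q\cdot s}\ra\le\frac{64}{2}\|f^Q\|^2 .
\end{equation}
H\"older's inequality with exponents $76/12$ and $76/64$ bounds the
last term in Eq.~(\ref{split}) by $76\|f^\parallel\|^2/2$. The proof
of Eq.~(\ref{main}) is complete.

To second order in $f$, Eq.~(\ref{main}) says that all eigenvalues of
the $6N\times6N$ spin correlation matrix are at most $\chi$. The
structure factor is thus bounded at every wave vector: there are no
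Bragg peaks and no divergent susceptibility. Further, the left-hand
side of Eq.~(\ref{main}) is convex and non-negative. Its slope at $f$,
along $f$, is therefore at most its value at $2f$, so a uniform field
of strength $f$ induces a magnetization per bead of at most $2\chi f$
along itself. Since $\chi$ does not depend on $N$, there is no
spontaneous magnetization. {\em Neither of the two mean-field ordered
phases exists, and so there is no transition between them at
$\sigma=1/5$.}

Aperiodic order is excluded too. Take any pattern of unit vectors
$\vec s^{\,0}_b$, and let $q=N^{-1}\sum_b\vec s^{\,0}_b\cdot\vec s_b$
be the overlap with it. Equation~(\ref{main}) with $f=\epsilon
s^0/\chi$, together with Markov's inequality, gives
\begin{equation} \label{overlap}
  \mbox{Prob}\,(q\ge\epsilon)\le e^{-N\epsilon^2/2\chi},
  \qquad\epsilon>0 .
\end{equation}
The pattern may be an independent replica of the system, so there is
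no spin-glass order. Likewise, if the equilibrium ensemble is divided
into states, each having overlap at least $\epsilon$ with some
pattern, then there are at least $e^{N\epsilon^2/2\chi}$ of them. This
rules out an entropy crisis of the Kauzmann type.

\section{Rigidity and Degeneracy of the Aperiodic Phase}
\label{Phase}

We first ask whether the disordered phase supports stress. A uniform
external stress $\vec\Sigma$, expressed in the rescaled Voigt basis,
adds $-a^3\vec\Sigma\cdot\sum_b\vec\phi_b$ to Eq.~(\ref{E}). After the
integration over $\phi$, each spin feels the field $-\beta
a^3g\vec\Sigma$, and the mean strain is $\vec\Sigma-gN^{-1}\sum_b\la
\vec s_b\ra$. Relative to its bare value, the compliance is thus
$1+\theta C$, where $C=N^{-1}\sum_{b,b'}\la\vec s_b\otimes\vec
s_{b'}\ra$. By Eq.~(\ref{main}), $0\le C\le\chi$. The effective and
bare elastic tensors therefore satisfy, as quadratic forms,
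\begin{equation} \label{moduli}
  \frac{\Lambda}{1+\chi\theta}\le\Lambda_{\rm eff}\le\Lambda .
\end{equation}
The shear and bulk moduli are positive at every $g$, uniformly in the
size of the sample. There is no limiting value of the built-in stress
of the kind found in one version of the cavity
approximation.\cite{BL2}

We turn next to the energy. Expanding Eq.~(\ref{basic}) to second
order in $f$ gives $\kappa\la|Ax|^2\ra\le\mbox{rank}\,A$. We apply
this twice. At a fixed pair mean, the three variables $(\vec z,\zeta)$
have a Gaussian weight, given by Eq.~(\ref{Qd}), times the indicator
of a ball. Hence $\theta\langle|Q\vec d\,|^2\rangle\le3/2$ for each of
the $N/2$ pairs. The remainder of $\beta H$ is a non-negative
quadratic form of rank $D-3N/2$ in the pair means, whose weight is
otherwise unimodal. Its average is at most half of its rank.
Altogether,
\begin{equation} \label{energy}
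  \beta\la H\ra=-\theta\,\frac{\partial\ln Z}{\partial\theta}
  \le\frac{D}{2}<\frac{3N}{2}
\end{equation}
at all temperatures.

This estimate shows that the $1/\theta$ softening in
Eq.~(\ref{moduli}) is the true scale for $M=4$. A stress pattern $f$
in the range of $\cP$, with $\|f\|=1$, has the relative compliance
$1+\theta\la(f\cdot s)^2\ra$. Equation~(\ref{energy}) gives
$\la\|\cP s\|^2\ra\ge N-D/\theta$. Averaged over all acoustic modes,
the relative compliance is then at least $\theta/3$ at large $N$. By
Eq.~(\ref{main}), it is at most $1+76\theta$ for every mode.

Let $\cF(\theta)$ denote any large-$N$ limit of $\beta F_0/N$. Such
limits exist along subsequences, because $\beta F_0/N$ is concave in
$\theta$ with slope between $0$ and $1/2$. Jensen's inequality gives
$-\ln Z\le\theta D/12$. Using it at $\theta=6$ and integrating
Eq.~(\ref{energy}) from there, we obtain an upper bound on $\cF$. A
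lower bound is derived in Appendix~\ref{Lower}. For $M=4$,
$\theta\ge6$, and every Poisson ratio, the result is
\begin{equation} \label{Fbounds}
  \frac32\ln\frac{\theta}{2\pi}\le\cF(\theta)\le
  \frac32\ln\frac{e\theta}{6}.
\end{equation}
The two sides differ by less than $1.6$. We take $M=4$ in the next
three paragraphs.

By Eqs.~(\ref{energy}) and (\ref{Fbounds}), $\cF-\frac32\ln\theta$ is
non-increasing and bounded, and so it has a limit as
$\theta\to\infty$. Concavity gives
$\theta\cF'(\theta)\ge[\cF(\theta+\epsilon\theta)-\cF(\theta)]/\epsilon$.
Letting $\theta\to\infty$ and then $\epsilon\to0$, we find that the
energy per bead approaches $\frac32k_BT$. The mean-field value is
$\frac52k_BT$. Two of the five degrees of freedom of each spin thus
cost no energy, in agreement with the counting in
Section~\ref{Ansatz}.

We can express this degeneracy as a configurational entropy. In a
single frozen pattern, such as the mean-field ordered state at large
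$\theta$, each spin oscillates in five directions with stiffness
$\theta$. The area of the unit sphere is $\pi^3$, so the partition
function per spin is $z_1=(2\pi/\theta)^{5/2}/\pi^3$. We define $s_c$
through the number of such patterns needed to make up the full
partition function: $Z=z_1^Ne^{Ns_c/k_B}$. Then Eq.~(\ref{Fbounds})
yields
\begin{equation} \label{sc}
  \ln\theta<s_c/k_B<\ln\theta+1.6 .
\end{equation}
The leading term does not depend on the Poisson ratio.

The same bounds confirm the BL picture of a metastable phase at
non-zero $g$. Add to $F_0$ their penalty for dilation, $F_{\rm
ex}=cNa^3g^2$. The total vanishes at $g=0$. If it were convex in $g$,
the ratio $(\cF+c\theta)/\sqrt\theta$ could not decrease with
$\theta$. By Eq.~(\ref{Fbounds}), however, this ratio is at least
$0.436+6c$ at $\theta=36$, and at most $0.301+30c$ at $\theta=900$.
The total free energy is therefore non-convex for $0\le c\le1/200$,
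and for $c>0$ it admits a common tangent. The range of $c$ is limited
by the crudeness of our constants, and does not reach the illustrative
value $c=0.05$ used by BL. As in their work, $g$ is taken to be
uniform.

Finally, the degenerate states are not separated by energy barriers.
Start from any configuration. For each pair, choose a unit vector
$\hat v$ in the range of $P$, perpendicular to $\vec p$, with $\hat
v\cdot\vec d\ge0$. Shrink the part of $\vec d$ perpendicular to $\hat
v$ to zero, lengthening the parallel part so as to preserve $|\vec
d\,|$. This respects both length constraints and reduces $|Q\vec d\,|$
monotonically to zero. Next shrink all pair means by a common factor,
while lengthening each $\vec d$ along $\hat v$. The remaining energy
decreases quadratically to zero. The possible end points form a
product of two-dimensional spheres, which is connected. Hence, for
every $E_0\ge0$, the set of configurations with $H\le E_0$ is
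connected. The ground states of the pyrochlore antiferromagnet have a
similar property.\cite{MC}

\section{Summary and Discussion}

We have analyzed the frozen-in stress model in three dimensions, at
all temperatures and Poisson ratios, without a mean-field or cavity
approximation. The central step is Eq.~(\ref{Phi}). It shows that two
beads of fixed built-in stress, free to slide on their common face,
act on their surroundings as a superposition of centered, convex
elastic elements. No convex interaction between such elements can
order them. The aperiodic phase that BL sought is indeed present: it
has no Bragg peaks, it is extensively degenerate, it resists shear,
and its free energy is non-convex in $g$.

It is not, however, an ordered magnet. The mean-field couplings of BL
are angular averages of the kernel $\tilde J$. For a spherical
cut-off, that average is proportional to the kernel at zero
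separation, whereas the $1/r^3$ tail averages to zero over directions.
In the mean-field model the average acts between all pairs of beads,
and the special value $\sigma=1/5$ is the point at which it becomes
isotropic. The actual interaction does not single out uniform states,
since all $3N$ compatible modes have the same energy.

Our results have three limitations. First, the proof uses the short
waves of Section~\ref{Ansatz} in an essential way, and the question of
order for a sharp Fourier cut-off remains open. BL treat the details
of the cut-off as a small numerical ambiguity. If that view is
correct, the model has no Curie point for their cut-off either. If it
is not, any ordering is a property of the cut-off, and cannot be
inferred from $\theta$ and the Poisson ratio alone.

Second, Eq.~(\ref{main}) excludes order parameters that are linear in
the spins, along with spin-glass order. It does not exclude
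transitions that leave the spins themselves unordered. Such
transitions are known in other models with unimodal weights.\cite{BK}

Third, we have not computed a fragility. Our results do bear on the
proposed mechanism for it. BL connected the fragility to the Poisson
ratio through the different heat capacities of the two ordered
magnets. With the present cut-off, those magnets do not exist. For
four-bead cells, moreover, the low-temperature energy and the leading
term of the configurational entropy are the same for all $\sigma$. A
dependence on $\sigma$ can still enter through the bounded term in
Eq.~(\ref{sc}), and through the equilibrium value of $g$. Energy
barriers between the degenerate states, on the other hand, would have
to come from an ingredient that Eq.~(\ref{Hcell}) lacks, such as a
restriction on the directions available to each spin.

\appendix

\section{Weights of pairs and of four-bead cells}
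\label{Weights}

Both Eq.~(\ref{uni2}) and Eq.~(\ref{uni3}) follow from rescaling the
variable $\xi$ in Eq.~(\ref{Phi}) by a factor that depends on the mean
spin. In this Appendix we omit the arrows, write $x^2$ for the squared
length of a vector $x$, and use dots for derivatives along a straight
line.

To obtain Eq.~(\ref{uni2}), substitute $\xi=\eta\sqrt{\rho}$, where
$\rho=1-p^2/6$. On the unit ball, outside of which $\Phi$ vanishes,
\begin{equation} \label{Phirho}
  \Phi=\sqrt\rho\int d\eta\;e^{-\theta\eta^2\rho p^2}\,
  h(1-m^2-\eta^2\rho m^2).
\end{equation}
The function $\rho m^2$ is convex on this ball, because its second
derivative is
\begin{align}
  &2\rho\,\dot m^2-\tfrac43(m\cdot\dot m)(p\cdot\dot p)
  -\tfrac13m^2\dot p^2 \nonumber\\
  &\qquad\ge\left(\tfrac53-\tfrac43-\tfrac13\right)\dot m^2=0 .
\end{align}
The same calculation applies to $\rho p^2$. The integrand in
Eq.~(\ref{Phirho}) is thus even and log-concave. So is
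$\sqrt\rho\,e^{p^2/12}$, since $-\ln(1-u)-u$ is convex and increasing
for $0\le u<1$. This proves Eq.~(\ref{uni2}).

For Eq.~(\ref{uni3}), let $m=p+t$ be the mean spin of the cell. Write
the means of its two pairs as $p_j+t_j$, with
\begin{equation}
  p_{1,2}=p\pm w,\qquad t_{1,2}=t\pm\tau ,
\end{equation}
where $w$ and $\tau$ lie in the ranges of $P$ and $Q$, respectively.
The first term in Eq.~(\ref{Hcell}) equals the sum of the two pair
energies plus $2\theta\tau^2$. Therefore
\begin{equation}
  G(m)=\int d^3\tau\,e^{-2\theta\tau^2}\int d^3w\;
  \Phi(p_1+t_1)\,\Phi(p_2+t_2).
\end{equation}
This vanishes unless $t^2<1$. In both factors $\Phi$ we substitute
$\xi_j=\eta_j/\sqrt y$, which gives
\begin{equation} \label{Geta}
  G(m)=\int d\eta_1d\eta_2\int d^3\tau\;
  \frac{e^{-2\theta\tau^2}}{y}\,\Gamma ,
\end{equation}
where $\Gamma=\int d^3w\,I$ and
\begin{equation}
  I=\prod_{j=1}^2e^{-\theta\eta_j^2p_j^2/y}\,
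  h\!\left(R_j-p_j^2-\eta_j^2\,\frac{p_j^2+t_j^2}{y}\right),
\end{equation}
evaluated at
\begin{equation} \label{subst}
  y=9-t^2,\qquad R_j=1-t_j^2 .
\end{equation}

Fix $\eta_1$ and $\eta_2$, and regard $y>0$, $R_1$, and $R_2$ for the
moment as independent variables. The ratio $x^2/y$ is jointly convex
in a vector $x$ and in $y$. Hence $I$ is jointly log-concave in
$(w,p,t_1,t_2,y,R_1,R_2)$, and $\ln\Gamma$ is concave in the last six
of these by Pr\'ekopa's theorem. Also, $\Gamma$ is non-decreasing in
$y$ and in $R_j$. Since $h$ is Lipschitz, and its kink is met only on
a set of $w$ of measure zero, we may differentiate $\Gamma$ once under
the integral sign. Wherever $\Gamma>0$, define the non-negative
numbers
\begin{equation}
  \alpha_0=2y\,\frac{\partial\ln\Gamma}{\partial y},\qquad
  \alpha_j=2\,\frac{\partial\ln\Gamma}{\partial R_j}\quad(j=1,2).
\end{equation}

We claim that, when $R_j\le1$, these obey the virial inequality
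\begin{equation} \label{virial}
  \alpha_0+\alpha_1+\alpha_2\ge3 .
\end{equation}
At fixed values of the other arguments, $\Gamma$ is even and
log-concave in $p$. Thus $\Gamma(\lambda p)$ does not increase with
$\lambda>0$. Rescaling $w$ gives $\Gamma(\lambda
p)=\lambda^3\int d^3w\,I(\lambda p_1,\lambda p_2)$. We differentiate
this at $\lambda=1$ and obtain
\begin{equation}
  3\le\sum_j\la\frac{2\theta\eta_j^2p_j^2}{y}
  +\frac{2h_j'}{h_j}\,\frac{\eta_j^2p_j^2}{y}
  +\frac{2h_j'}{h_j}\,p_j^2\ra_{\!w},
\end{equation}
where $h_j$ is the $j$th factor $h$ in $I$, and the average is taken
with the weight $I$. The first two terms, summed over $j$, are at most
$\alpha_0$. The third is at most $\alpha_j$, because $p_j^2\le
R_j\le1$ wherever $I>0$. This proves Eq.~(\ref{virial}).

Now impose Eq.~(\ref{subst}). The functions $y$ and $R_j$ are concave,
so $\ln\Gamma$ remains concave in $(p,t,\tau)$, and the set where
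$\Gamma>0$ is convex. Move along a straight line in this set. Then
$\ddot y=-2\dot t^{\,2}$ and $\ddot R_j=-2\dot t_j^{\,2}$, while the
other arguments of $\Gamma$ vary linearly. A concave function lies
below its tangent plane, and therefore
\begin{equation} \label{second}
  (\ln\Gamma)''\le-\frac{\alpha_0}{y}\,\dot t^{\,2}
  -\alpha_1\dot t_1^{\,2}-\alpha_2\dot t_2^{\,2}.
\end{equation}
The left-hand side is understood as the upper limit of symmetric
second differences. For a continuous function, a pointwise bound on
this quantity implies the corresponding concavity.

By Eq.~(\ref{virial}), we can lower the $\alpha$'s until they sum to
exactly three, keeping them non-negative; Eq.~(\ref{second}) remains
true. The Cauchy--Schwarz inequality gives $\dot t_j^{\,2}\ge\dot
t^{\,2}/y-\dot\tau^2/(y-1)$. Since $y\ge8$, we arrive at
\begin{equation}
  (\ln\Gamma)''\le-\frac{3}{y}\,\dot t^{\,2}+\frac37\,\dot\tau^2 .
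\end{equation}
The other two factors in Eq.~(\ref{Geta}) contribute
\begin{equation}
  (-\ln y-2\theta\tau^2)''\le
  \left(\frac2y+\frac{4t^2}{y^2}\right)\dot t^{\,2}
  -4\theta\dot\tau^2 .
\end{equation}
For $\theta\ge3/28$, the sum of the last two expressions is at most
\begin{equation}
  -\frac{9-5t^2}{(9-t^2)^2}\,\dot t^{\,2}\le-\frac{\dot t^{\,2}}{16},
\end{equation}
because the fraction decreases with $t^2$ and equals $1/16$ at
$t^2=1$. Thus the integrand of Eq.~(\ref{Geta}), multiplied by
$e^{t^2/32}$, is log-concave in $(p,t,\tau)$. It is also even.
Integration over $\tau$ preserves both properties, and the remaining
integral over $\eta_1$ and $\eta_2$ gives a unimodal function. This is
Eq.~(\ref{uni3}).

\section{Lower bound on the free energy}
\label{Lower}

Consider the four spins of a cell, oriented independently and
uniformly. Each three-dimensional vector $Q\vec s_i$ has the density
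$(4/\pi^2)r_i$ in the unit ball, where $r_i=(1-|Q\vec s_i|^2)^{1/2}$.
Given $Q\vec s_i$, the vector $P\vec s_i$ is uniform on a sphere of
radius $r_i$, with characteristic function $\sin(kr_i)/kr_i$. By
Fourier inversion, the joint density of the four vectors $Q\vec s_i$
and of $\sum_iP\vec s_i$ is at most
\begin{equation}
  \left(\frac{4}{\pi^2}\right)^{\!4}\frac{1}{2\pi^2}
  \int_0^\infty\frac{dk}{k^2}\prod_{i=1}^4|\sin kr_i|
  \le\left(\frac{4}{\pi^2}\right)^{\!4}\frac{1}{8\pi}.
\end{equation}
We have used H\"older's inequality, in the manner of Ball,\cite{Ball}
together with $\int_0^\infty k^{-2}\sin^4(kr)\,dk=\pi r/4$ and
$r_i\le1$.

Now pass to the six components of $\vec X=2\vec m$ and to nine
orthonormal coordinates $W$ for the deviations $Q(\vec s_i-\vec m)$.
The change of variables is orthogonal, except that $\sum_iP\vec s_i$
is halved, which multiplies the density by $8$. The joint density of
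$(\vec X,W)$ is thus at most $A_0=256/\pi^9$, and it vanishes for
$|\vec X|>2$. It is therefore bounded everywhere by $A_0\,e^{3/2-3|\vec
X|^2/8}$. In these coordinates,
\begin{equation}
  \beta H=\frac\theta2\sum_c|W_c|^2+\frac\theta2\|(1-\cP_L)X\|^2 .
\end{equation}
Inserting the bound on the density makes all integrals Gaussian. Per
cell, there are nine coordinates $W$ with stiffness $\theta$, three
components of $\vec X$ with stiffness $\theta+3/4$, and three with
stiffness $3/4$. (The uniform strains change these counts by a number
independent of $N$.) Hence
\begin{equation}
  \limsup_{N\to\infty}Z^{4/N}\le
  A_0\,e^{3/2}\left(\frac{8\pi}{3}\right)^{\!3/2}
  \left(\frac{2\pi}{\theta}\right)^{\!6}.
\end{equation}
The numerical prefactor is $0.93\ldots<1$. This gives
$\cF\ge\frac32\ln(\theta/2\pi)$, the left-hand inequality in
Eq.~(\ref{Fbounds}).

\begin{thebibliography}{99}

\bibitem{KTW} T.~R. Kirkpatrick, D.~Thirumalai, and P.~G. Wolynes,
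  Phys. Rev. A {\bf 40}, 1045 (1989).

\bibitem{XW} X.~Xia and P.~G. Wolynes, Proc. Natl. Acad. Sci. USA {\bf
    97}, 2990 (2000).

\bibitem{BL} D.~Bevzenko and V.~Lubchenko, J. Phys. Chem. B {\bf 113},
  16337 (2009); arXiv:1001.2844.

\bibitem{BL2} D.~Bevzenko and V.~Lubchenko, J. Chem. Phys. {\bf 141},
  174502 (2014); arXiv:1409.7357.

\bibitem{Lrev} V.~Lubchenko, Adv. Phys. {\bf 64}, 283 (2015);
  arXiv:1511.05998.

\bibitem{BrLieb} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal. {\bf
    22}, 366 (1976).

\bibitem{CD} C.~Cotar and J.-D. Deuschel, Ann. Inst. H. Poincar\'e
  Probab. Statist. {\bf 48}, 819 (2012).

\bibitem{BK} M.~Biskup and R.~Koteck\'y, Probab. Theory Relat. Fields
  {\bf 139}, 1 (2007).

\bibitem{BS} M.~Biskup and H.~Spohn, Ann. Probab. {\bf 39}, 224
  (2011).

\bibitem{Sellke} M.~Sellke, {\em Localization of random surfaces with
    monotone potentials and an FKG-Gaussian correlation inequality},
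  arXiv:2402.18737.

\bibitem{BCS} S.~Buchholz, C.~Cotar, and F.~Schweiger, {\em Gradient
    Gibbs measures with non-convex potentials and the universality
    class of the Gaussian free field}, arXiv:2608.14526.

\bibitem{MC} R.~Moessner and J.~T. Chalker, Phys. Rev. Lett. {\bf 80},
  2929 (1998); Phys. Rev. B {\bf 58}, 12049 (1998).

\bibitem{Khach} A.~G. Khachaturyan, {\em Theory of Structural
    Transformations in Solids} (Wiley, New York, 1983).

\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335
  (1973).

\bibitem{Kanter} M.~Kanter, Trans. Amer. Math. Soc. {\bf 229}, 65
  (1977).

\bibitem{Anderson} T.~W. Anderson, Proc. Amer. Math. Soc. {\bf 6}, 170
  (1955).

\bibitem{Hoeffding} W.~Hoeffding, J. Amer. Statist. Assoc. {\bf 58},
  13 (1963).

\bibitem{Ball} K.~Ball, Proc. Amer. Math. Soc. {\bf 97}, 465 (1986).

\end{thebibliography}

\end{document}
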